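\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[]{On the concentration of strongly mixing operator-valued time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60E15, 60B20, 62M10, 62R10}

\begin{abstract}
We prove a Bernstein inequality for the largest eigenvalue of a sum of $T$ bounded self-adjoint random matrices or operators that form a strongly mixing ($\alpha$-mixing) sequence. The inequality of Banna, Merlev\`ede and Youssef requires absolute regularity ($\beta$-mixing) and loses a factor $\log^{2}T$. Under geometric strong mixing we lose only a factor $\log T$, and this order is optimal. In dimension one the result sharpens the inequalities of Merlev\`ede, Peligrad and Rio. Stationarity is not assumed, the variance term is the norm of a long-run variance operator, and the dimension can be replaced by an effective rank. We also treat sub-geometric and arbitrary mixing rates. As applications, we bound the error of local covariance estimators for functional time series of growing effective rank, and we obtain a matrix Bernstein inequality for Markov chains.

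\medskip

\noindent
\textit{Keywords}: matrix Bernstein inequality, strong mixing, effective rank, functional time series
\end{abstract}

\maketitle

\section{Introduction}

Tail bounds for sums of random matrices are a basic tool in covariance estimation, principal component analysis and regression. For independent summands the main result is the matrix Bernstein inequality (\cite{AhWi02}, \cite{Ol09}, \cite{Tr12}). Its versions with an effective rank in place of the dimension (\cite{HsKaZh12}, \cite{Mi17}) apply to functional data.

For time series, the weakest of the classical mixing conditions is strong mixing. Let $S$ be the sum of $T$ centered real random variables that are bounded by $M$ and geometrically strongly mixing. Merlev\`ede, Peligrad and Rio \cite{MePeRi09} bound $P(|S|\geq x)$ by each of
\begin{align}\label{MPR}
\exp\left(-\frac{cx^{2}}{TM^{2}+Mx\log T\log\log T}\right),\qquad
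\exp\left(-\frac{cx^{2}}{Tv^{2}+M^{2}+Mx\log^{2}T}\right),
\end{align}
where $v^{2}$ bounds the variance per summand and $c$ depends on the mixing rate.

Banna, Merlev\`ede and Youssef \cite{BaMeYo16} extend the second bound, multiplied by $d$, to the largest eigenvalue of a sum of $d\times d$ matrices. They couple blocks with independent copies, and for this they assume absolute regularity. Han and Li \cite{HaLi20} assume another coupling condition, $\tau$-mixing. Markov chains with a spectral gap are treated in \cite{GaLeSoSr18} and \cite{NeShWa24}. None of these arguments covers strong mixing, which gives neither a transition operator nor a dimension-free coupling (\cite{De83}). The distinction matters for functional data: Section \ref{Sec: setting} gives a Gaussian functional autoregression that is geometrically strongly mixing but not absolutely regular. To our knowledge, it has remained open whether the matrix Bernstein inequality holds under strong mixing, and what the correct logarithmic factor is.

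Our first goal is to answer both questions. Under geometric strong mixing we show that
\begin{align}\label{intro-main}
P(\lmax(S)>x)\leq 2d\exp\left(-\frac{x^{2}}{4Tv^{2}+CMx\log T}\right),
\end{align}
where $C$ is explicit and depends only on the mixing rate (Corollary \ref{Cor1}). The factor $\log T$ cannot be reduced (Proposition \ref{Prop: lower}). For $d=1$, both logarithmic factors in (\ref{MPR}) become $\log T$. The full result (Theorem \ref{Thm1}) holds in a separable Hilbert space, with an effective rank in place of $d$ and a smaller variance term.

Our second goal is to allow slower mixing. Theorem \ref{Thm2} covers sub-geometric rates, and Theorem \ref{Thm3} is an inequality of Fuk--Nagaev type for arbitrary rates. For sample covariance operators its mixing term does not involve the dimension.

Our method resembles the way Kurisu \cite{Ku21} analyzes local covariance estimators, in the framework of H\"ormann and Kokoszka \cite{HoKo10}. There the operator norm is dominated by the Hilbert--Schmidt norm. Dependence then enters only through Hilbert--Schmidt inner products of a past operator with a future operator, and these are compared with their values under independence at no cost in the dimension. Applied to $S$ itself, this argument controls only the Hilbert--Schmidt norm. We work instead with the exponential of $S$. The multivariate Golden--Thompson inequality of \cite{SuBeTo17} bounds $\tr e^{\theta S}$ by an expression that is an inner product of the past with the future at every cut. A covariance inequality for Hilbert spaces (\cite{DePh82}) can then replace the coupling.

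Several other ingredients are borrowed. The inequality of \cite{SuBeTo17} was used for Markov chains in \cite{GaLeSoSr18}. Cantor-like blocks come from \cite{MePeRi09}. Subtracting the variance inside the exponential is due to \cite{Ol09}, and its use with $e^{z}-1-z$ to obtain an effective rank is due to \cite{HsKaZh12}. We reach the optimal logarithm by averaging over all translates of one Cantor-like set, a convexity device in the spirit of \cite{Ho63} and \cite{Ja04}.

Section \ref{Sec: setting} describes the dependence structure and the variance operator. Section \ref{Sec: Main} states the inequalities, and Section \ref{Sec: Applications} applies them to locally stationary functional time series and to Markov chains. The Appendix contains the proofs and the quoted results.

\subsection{Notations}
Let $H$ be a real or complex separable Hilbert space. We write $\|\cdot\|_{\cL}$ for the operator norm, and $\|\cdot\|_{\cS}$ and $\langle\cdot,\cdot\rangle_{\cS}$ for the Hilbert--Schmidt norm and inner product. For self-adjoint operators, $A\preceq B$ means that $B-A$ is positive semidefinite, and $\lmax(A)=\sup_{\|f\|=1}\langle Af,f\rangle$. The identity is $\Id$, and $(x\otimes x)(f)=\langle f,x\rangle x$. For a random vector $\xi$, let $\|\xi\|_{p}=(E[\|\xi\|^{p}])^{1/p}$, with the usual meaning for $p=\infty$. Intervals of time indices consist of integers. We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum, and $a\lesssim b$ if $a\leq Cb$ with $C$ independent of $T$. Throughout,
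\[
\phi(z)=e^{z}-1-z.
\]

\section{Settings}\label{Sec: setting}

We work with the following class of summands.

\begin{assumption}\label{Ass-Y}
Let $T\geq2$. The random operators $Y_{1},\dots,Y_{T}$ on $H$ are self-adjoint and Hilbert--Schmidt, and $E[Y_{t}]=0$. There are constants $M>0$ and $\kappa\geq1$ such that, for every $t$,
\[
\|Y_{t}\|_{\cL}\leq M,\qquad \|Y_{t}\|_{\cS}^{2}\leq\kappa M^{2}\quad a.s.
\]
\end{assumption}

If $\dim H=d$, the second bound follows from the first with $\kappa=d$. If $Y_{t}=X_{t}\otimes X_{t}-E[X_{t}\otimes X_{t}]$ and $\|X_{t}\|^{2}\leq M$, both bounds hold with $\kappa=2$ in every dimension. We set $Y_{t}=0$ for $t\notin[1,T]$, and write $S_{I}=\sum_{t\in I}Y_{t}$ and $S=S_{[1,T]}$.

\subsection{Dependence structure}

For $\sigma$-fields $\mathcal{F}$ and $\mathcal{G}$, let
\[
\alpha(\mathcal{F},\mathcal{G})=\sup\{|P(A\cap B)-P(A)P(B)|: A\in\mathcal{F},\ B\in\mathcal{G}\}.
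\]
The strong mixing coefficients of $\{Y_{t}\}$ are
\[
\alpha(k)=\sup_{t}\alpha\big(\sigma(Y_{s}:s\leq t),\sigma(Y_{s}:s\geq t+k)\big),\qquad k\geq1.
\]
The coefficient $\beta(k)$ of absolute regularity is defined in the same way from the total variation distance between the joint law of the past and the future and the product of their laws. We have $\alpha(k)\leq\beta(k)$.

\medskip
\noindent
\textbf{Example.} Let $\{Z_{t,j}\}_{t\in\mathbb{Z}}$, $j\geq1$, be independent stationary Gaussian AR(1) processes with mean zero, variance one and coefficient $\varrho\in(0,1)$. For an orthonormal basis $\{e_{j}\}_{j\geq 1}$, the process $X_{t}=\sum_{j}j^{-1}Z_{t,j}e_{j}$ is a functional AR(1) process. Let $Y_{t}$ be the centered version of $X_{t}\otimes X_{t}/\|X_{t}\|^{2}$. Maximal correlations of Gaussian families equal their maximal linear correlations (\cite{KoRo60}), so $\alpha(k)\leq\varrho^{k}$. On the other hand,
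\[
\frac{(\sum_{j\leq n}Z_{1,j}Z_{1+k,j})^{2}}{\sum_{j\leq n}Z_{1,j}^{2}\sum_{j\leq n}Z_{1+k,j}^{2}}
\]
is a function of $(Y_{1},Y_{1+k})$. As $n\to\infty$, it tends a.s.\ to $\varrho^{2k}$ under the joint law and to $0$ under the product law. Hence $\beta(k)=1$ for all $k<T$.

\subsection{Long-run variance operator}

For an integer $\ell\geq1$, define
\begin{align}\label{def: V}
V_{\ell}=\frac{1}{\ell}\sum_{s\in\mathbb{Z}}E\left[S_{(s,s+\ell]}^{2}\right]
=\sum_{s,t=1}^{T}\left(1-\frac{|s-t|}{\ell}\right)_{+}E[Y_{s}Y_{t}].
\end{align}
This is the long-run variance operator with Bartlett weights. It is positive semidefinite, and for independent summands it equals $\sum_{t}E[Y_{t}^{2}]$. For comparison with earlier work, let $v^{2}=\max_{I}|I|^{-1}\|E[S_{I}^{2}]\|_{\cL}$, where $I$ runs over the nonempty subintervals of $[1,T]$. The variance parameters of \cite{MePeRi09} and \cite{BaMeYo16} are at least $v^{2}$.

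\begin{proposition}\label{Prop: V}
Under Assumption \ref{Ass-Y}, $\|V_{\ell}\|_{\cL}\leq Tv^{2}$. If also $\alpha(k)\leq e^{-k/\tau}$ for some $\tau\geq1$ and all $k\geq1$, then
\[
\|V_{\ell}\|_{\cL}\leq17\tau M^{2}T,\qquad \|V_{\ell}-E[S^{2}]\|_{\cL}\leq16\tau^{2}M^{2}T/\ell.
\]
\end{proposition}

\section{Main results}\label{Sec: Main}

In this section $\ell\geq1$ is any integer and $\sigma^{2}$ is any positive number with $\sigma^{2}\geq\|V_{\ell}\|_{\cL}$. Define the effective rank and the Bernstein exponent by
\[
r=\frac{\tr V_{\ell}}{\sigma^{2}},\qquad
\psi_{L}(x)=\frac{x^{2}}{2(1+L/\ell)\sigma^{2}+8M(\ell+L)x},\quad x,L>0.
\]
The function $\psi_{L}$ increases continuously from $0$ to $\infty$. Solving a quadratic equation shows that
\begin{align}\label{invert}
x\geq\sqrt{2(1+L/\ell)\sigma^{2}y}+8M(\ell+L)y\quad\text{implies}\quad\psi_{L}(x)\geq y.
\end{align}
Bounds for $\|S\|_{\cL}$ follow by applying each result to $\{Y_{t}\}$ and to $\{-Y_{t}\}$.

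\subsection{Geometric mixing rates}

\begin{assumption}\label{Ass-G}
There is $\tau\geq1$ such that $\alpha(k)\leq e^{-k/\tau}$ for all $k\geq1$.
\end{assumption}

Since $\alpha(k)\leq1/4$, a bound $\alpha(k)\leq Ae^{-ck}$ with $A\geq1$ implies Assumption \ref{Ass-G} with $\tau=1\vee\{(1+\log A)/c\}$.

\begin{theorem}\label{Thm1}
Let Assumptions \ref{Ass-Y} and \ref{Ass-G} hold, and set $L=5\tau\log(9T)$.
\begin{itemize}
\item[(i)] Suppose $\dim H=d<\infty$. For $0<\theta\leq1/\{4M(\ell+L)\}$,
\begin{align}\label{Laplace}
E\left[\tr\exp\big(\theta S-w(\theta)V_{\ell}\big)\right]\leq d+\frac{\kappa}{T},\qquad
w(\theta)=\frac{\theta^{2}}{2}\left(1+\frac{L}{\ell}\right)\big(1+\theta M(\ell+L)\big).
\end{align}
Moreover, $P(\lmax(S)>x)\leq2d\,e^{-\psi_{L}(x)}$ for all $x>0$.
\item[(ii)] In any dimension, if $y=\psi_{L}(x)\geq1$, then
\[
P(\lmax(S)>x)\leq4\left(ry+\frac{\kappa}{T}\right)e^{-y}.
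\]
\end{itemize}
\end{theorem}

The choice $\ell=\lceil L\rceil$ gives $1+L/\ell\leq2$ and $\ell+L\leq2.1L$. Together with Proposition \ref{Prop: V}, it yields the following form of (\ref{intro-main}).

\begin{corollary}\label{Cor1}
Let Assumptions \ref{Ass-Y} and \ref{Ass-G} hold with $\dim H=d$. For all $x>0$,
\[
P(\lmax(S)>x)\leq2d\exp\left(-\frac{x^{2}}{4\sigma_{*}^{2}+84\tau Mx\log(9T)}\right),
\]
where $\sigma_{*}^{2}=\sup_{\ell}\|V_{\ell}\|_{\cL}\leq(Tv^{2})\wedge(17\tau M^{2}T)$.
\end{corollary}

\begin{remark}
Longer blocks give the Gaussian constant in the exponent. Suppose that $M$ and $\tau$ are fixed, $T\lesssim\|E[S^{2}]\|_{\cL}$ and $x=o(T/\log T)$. Choose $\ell$ with $\log T=o(\ell)$ and $\ell x=o(T)$, and let $\sigma^{2}=\|V_{\ell}\|_{\cL}$. Then Proposition \ref{Prop: V} gives
\[
\psi_{L}(x)=(1+o(1))\frac{x^{2}}{2\|E[S^{2}]\|_{\cL}}.
\]
\end{remark}

\subsection{Slower mixing rates}

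The next result treats sub-geometric rates.

\begin{theorem}\label{Thm2}
For each $\gamma\in(0,1)$ there is a constant $C_{\gamma}$ with the following property. Let Assumption \ref{Ass-Y} hold, and suppose that $\alpha(k)\leq\exp(-(k/\tau)^{\gamma})$ for some $\tau\geq1$ and all $k\geq1$. For $y\geq1$, set
\[
L=C_{\gamma}\tau\left(\log^{1/\gamma}(\kappa T)+y^{1/\gamma-1}\right).
\]
If $\psi_{L}(x)\geq y$, then $P(\lmax(S)>x)\leq11(2+ry)e^{-y}$.
\end{theorem}

With $\ell=\lceil L\rceil$, the deviation in (\ref{invert}) has order $\sigma\sqrt{y}+M\tau\{y\log^{1/\gamma}(\kappa T)+y^{1/\gamma}\}$. The exponent $1/\gamma$ agrees with the scalar inequality of \cite{MePeRi11} for bounded variables.

The next result needs no assumption on the rate.

\begin{theorem}\label{Thm3}
Let Assumption \ref{Ass-Y} hold and let $\ell\leq T$. If $x>0$ and $y=x^{2}/(12\sigma^{2}+24M\ell x)\geq1$, then
\[
P(\lmax(S)>x)\leq12\,ry\,e^{-y}+84\sqrt{\kappa}\,\frac{T}{\ell}\,\alpha(\ell).
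\]
\end{theorem}

Scalar bounds of this form can be found in \cite{Li96} and in Chapter 6 of \cite{Ri17}. Coupling blocks of length $\ell$ would give a mixing term of order $(T/\ell)\beta(\ell)$. Theorem \ref{Thm3} shows that $\beta$ can be replaced by $\alpha$ whenever $\kappa$ is bounded, as it is for sample covariance operators.

\subsection{Optimality of the logarithmic factor}

The powers of $\log T$ in Theorems \ref{Thm1} and \ref{Thm2} cannot be lowered, even for real, absolutely regular summands and with the larger variance term $Tv^{2}$. Adamczak \cite{Ad08} showed that a logarithm is needed for geometrically ergodic Markov chains. The following version fits our setting and uses the same mechanism of rare long runs.

\begin{proposition}\label{Prop: lower}
Let $\gamma\in(0,1]$, $C\geq1$ and $0\leq b_{T}=o(\log^{1/\gamma}T)$. There is $y\geq1$ such that, for every large $T$, some centered real variables $Y_{1},\dots,Y_{T}$ with $|Y_{t}|\leq1$ and $\beta(k)\leq\exp(-k^{\gamma})$ for all $k\geq 1$ satisfy
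\[
P\left(S>C\big(\sqrt{Tv^{2}y}+b_{T}y+y^{1/\gamma}\big)\right)>Cye^{-y}.
\]
\end{proposition}

\section{Applications}\label{Sec: Applications}

We give two applications. The first uses the effective rank. The second uses the fact that the norm in $\|V_{\ell}\|_{\cL}$ is taken after summing over time.

\subsection{Estimation of local covariance operators}

Let $\{X_{t,T}\}_{t=1}^{T}$ be a centered time series in a real Hilbert space $H$, and fix $u\in(0,1)$. Let $K_{1}$ be a Lipschitz probability density on $\mathbb{R}$ with support in $[-1,1]$. We consider the estimator of \cite{Ku21} with normalized weights,
\[
\widehat{C}_{u}=\frac{\sum_{t=1}^{T}w_{t}\,X_{t,T}\otimes X_{t,T}}{\sum_{t=1}^{T}w_{t}},\qquad w_{t}=K_{1}\left(\frac{u-t/T}{h}\right).
\]
The target $C_{u}$ and the numbers $\Lambda$ and $\rho$ below may depend on $T$.

\begin{assumption}\label{Ass-X}
There are a covariance operator $C_{u}$ and numbers $\Lambda>0$ and $\rho\geq1$ such that, uniformly in $t$,
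\begin{itemize}
\item[(i)] $\|X_{t,T}\|^{2}\leq\rho\Lambda$ a.s., and $E[\langle X_{t,T},f\rangle^{4}]\leq\Lambda^{2}\|f\|^{4}$ for all $f\in H$;
\item[(ii)] $\|E[X_{t,T}\otimes X_{t,T}]-C_{u}\|_{\cL}\lesssim\Lambda(|t/T-u|+1/T)$.
\end{itemize}
\end{assumption}

Here $\Lambda$ is the scale of the largest eigenvalue and $\rho$ plays the role of the effective rank. Condition (ii) is local stationarity of the second moments.

\begin{proposition}\label{Prop: cov}
Let Assumption \ref{Ass-X} hold, with $h\to0$ and $Th\to\infty$. Then
\[
\frac{\|\widehat{C}_{u}-C_{u}\|_{\cL}}{\Lambda}=O_{P}\left(h+\sqrt{\frac{\rho\log(2\rho)}{Th}}+\frac{q_{T}\,\rho\log(2\rho)}{Th}\right)
\]
under either of the following conditions on the mixing coefficients of $\{X_{t,T}\}$:
\begin{itemize}
\item[(i)] $\alpha(k)\leq e^{-k/\tau}$ for a fixed $\tau\geq1$, and $q_{T}=\log(Th)$;
\item[(ii)] $\alpha(k)\leq Ak^{-a}$ for fixed $A$ and $a>2$, and $q_{T}=(Th)^{1/(a+1)}$.
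\end{itemize}
\end{proposition}

By Weyl's inequality, the same bound holds for all eigenvalues simultaneously. A second moment bound in the Hilbert--Schmidt norm gives a stochastic term of order $\rho/\sqrt{Th}$, which vanishes only if $\rho=o(\sqrt{Th})$. In case (i), Proposition \ref{Prop: cov} gives consistency as soon as $\rho=o(Th/\log^{2}(Th))$.

\subsection{Markov chains with a spectral gap}

Let $\{Z_{t}\}$ be a stationary Markov chain on an arbitrary state space. Assume that its transition operator has norm at most $e^{-1/\tau}$, $\tau\geq1$, on the centered square integrable functions.

\begin{proposition}\label{Prop: Markov}
Let $Y_{t}=F_{t}(Z_{t})$, $1\leq t\leq T$, be centered Hermitian $d\times d$ matrices with $\|Y_{t}\|_{\cL}\leq M$. For $T\geq 2$ and $x>0$,
\[
P(\lmax(S)>x)\leq2d\exp\left(-\frac{x^{2}/\tau}{12\|\sum_{t}E[Y_{t}^{2}]\|_{\cL}+84Mx\log(9T)}\right).
\]
\end{proposition}

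The Bernstein inequality of \cite{NeShWa24} has no logarithm, but its variance term is $\sum_{t}\|E[Y_{t}^{2}]\|_{\cL}$, which can be $d$ times larger. The two bounds are thus complementary.

\section{Concluding remarks}

We have shown that the matrix Bernstein inequality holds under geometric strong mixing, with an effective rank in place of the dimension and a logarithmic loss of optimal order. The proof needs no coupling of the original sequence, because dependence enters only through inner products in a Hilbert space.

Some questions are not settled here. We have treated bounded summands only. We do not know whether the dependence on $\kappa$ in Theorems \ref{Thm2} and \ref{Thm3} has the best order. We also do not know whether $V_{\ell}$ can be replaced by $E[S^{2}]$ when the latter is much smaller, as happens for nearly telescoping sums.

\appendix

\section{Proofs}

\subsection{Proofs for Section \ref{Sec: setting}}

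\begin{proof}[Proof of Proposition \ref{Prop: V}]
Every $t$ lies in exactly $\ell$ intervals $(s,s+\ell]$. Hence
\[
\|V_{\ell}\|_{\cL}\leq\frac{v^{2}}{\ell}\sum_{s}\big|(s,s+\ell]\cap[1,T]\big|=Tv^{2}.
\]
For unit vectors $f,g$ we have $\langle E[Y_{s}Y_{t}]f,g\rangle=E[\langle Y_{t}f,Y_{s}g\rangle]$. Lemma \ref{lem: cov} therefore gives $\|E[Y_{s}Y_{t}]\|_{\cL}\leq8M^{2}\alpha(|s-t|)$ for $s\neq t$. The other two claims follow from (\ref{def: V}), since $\sum_{k\geq1}e^{-k/\tau}\leq\tau$ and $\sum_{k\geq1}ke^{-k/\tau}\leq\tau^{2}$.
\end{proof}

\subsection{Proofs for Section \ref{Sec: Main}}

It suffices to prove the three theorems for $H=\mathbb{C}^{d}$. Indeed, let $\Pi_{n}$ be finite-rank orthogonal projections increasing to $\Id$. Replacing $Y_{t}$ by $\Pi_{n}Y_{t}\Pi_{n}$ preserves Assumption \ref{Ass-Y} and does not increase $\alpha(k)$. Since $(\Pi_{n}S_{I}\Pi_{n})^{2}\preceq\Pi_{n}S_{I}^{2}\Pi_{n}$, it does not increase $\|V_{\ell}\|_{\cL}$ or $\tr V_{\ell}$. For $x>0$, the events $\{\lmax(\Pi_{n}S\Pi_{n})>x\}$ increase to $\{\lmax(S)>x\}$. Finally, real symmetric matrices are Hermitian.

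Let $\mathbb{H}$ be the real Hilbert space of Hermitian $d\times d$ matrices with the inner product $\langle\cdot,\cdot\rangle_{\cS}$. We call a bounded random element $D$ of $\mathbb{H}$ \emph{admissible} if
\[
D\preceq\tfrac14\Id\ \ a.s.,\qquad \|e^{D}-\Id\|_{\cS}\leq\sqrt{\kappa}\ \ a.s.,\qquad E[e^{D}]\preceq\Id.
\]
We begin with four lemmas.

\begin{lemma}\label{lem: comp}
Let $B$ be a centered random element of $\mathbb{H}$ with $\|B\|_{\cL}\leq b\leq1/4$ and $\|B\|_{\cS}\leq b\sqrt{\kappa}$. Then $D=B-\frac{1+b}{2}E[B^{2}]$ is admissible.
\end{lemma}

\begin{proof}
Let $Q=E[B^{2}]$, so that $0\preceq Q\preceq b^{2}\Id$ and $D\preceq b\,\Id$. Since $B$ is centered,
\[
E[D^{2}]=Q+\tfrac{(1+b)^{2}}{4}Q^{2}\preceq(1+b^{2})Q\preceq(1+b)(1-b/3)Q.
\]
The function $\phi(z)/z^{2}$ is increasing, and its value at $b$ is at most $1/\{2(1-b/3)\}$. Hence
\[
E[e^{D}]\preceq\Id+E[D]+\frac{E[D^{2}]}{2(1-b/3)}\preceq\Id.
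\]
Finally, $|e^{z}-1|\leq e^{b}|z|$ for $z\leq b$, and $\|Q\|_{\cS}\leq b^{2}\sqrt{\kappa}$. Thus $\|e^{D}-\Id\|_{\cS}\leq e^{b}(1+b)b\sqrt{\kappa}\leq\sqrt{\kappa}$.
\end{proof}

Let $g_{0},g_{1},\dots$ be positive integers. We define \emph{separated} lists of $N=2^{J}$ intervals $I_{1},\dots,I_{N}$ recursively. A single interval is separated. For $J\geq1$, the list is separated if both of its halves are separated and $\min I_{N/2+1}-\max I_{N/2}\geq g_{J-1}$. The next lemma is the main step.

\begin{lemma}\label{lem: Cantor}
Let $I_{1},\dots,I_{N}$ be separated, $N=2^{J}$. Let $0<\delta\leq1/N$, and suppose that $8\alpha(g_{j})e^{2^{j}}\leq\delta$ for $0\leq j<J$. Let $D_{i}$ be an admissible function of $\{Y_{t}:t\in I_{i}\}$, and let $D=\sum_{i=1}^{N}D_{i}$. Then there are $\Gamma\in\mathbb{H}$, a function of $D_{1},\dots,D_{N}$, and a nonrandom $\Delta\in\mathbb{H}$ such that
\begin{align}
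&\tr e^{A+D}\leq\tr(e^{A}\Gamma)\quad\text{for all }A\in\mathbb{H},\label{G1}\\
&\|\Gamma-\Id\|_{\cS}\leq\zeta,\qquad E[\Gamma]\preceq\Id+\Delta,\qquad\|\Delta\|_{\cS}\vee|\tr\Delta|\leq\varepsilon,\label{G2}
\end{align}
where $\zeta=Ne^{N/4}\sqrt{\kappa}$ and $\varepsilon=6N^{3}\kappa\delta$.
\end{lemma}

\begin{proof}
(Step 1) We construct $\Gamma$. For $z\in\mathbb{R}$, let
\[
U_{i}=\exp\left(\frac{1+\mathrm{i}z}{2}D_{i}\right),\qquad\Phi_{i}(Z)=U_{i}ZU_{i}^{*},\qquad R_{i}=e^{D_{i}}-\Id,
\]
and let $G(z)=\Phi_{1}\cdots\Phi_{N}(\Id)$. Note that $U_{i}U_{i}^{*}=U_{i}^{*}U_{i}=e^{D_{i}}$. With the density $\beta_{0}$ of Lemma \ref{lem: SBT}, define $\Gamma=\int G(z)\beta_{0}(z)dz$. Since
\[
\|e^{(1+\mathrm{i}z)A/2}U_{1}\cdots U_{N}\|_{\cS}^{2}=\tr(e^{A}G(z)),
\]
that lemma gives (\ref{G1}). The conditions (\ref{G2}) are preserved by averaging over $z$. It is therefore enough to prove them for $G=G(z)$ with $z$ fixed.

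As an operator on $\mathbb{H}$, $\Phi_{i}$ has norm at most $\|U_{i}\|_{\cL}^{2}\leq e^{1/4}$. The telescoping identity $G-\Id=\sum_{i}\Phi_{1}\cdots\Phi_{i-1}(R_{i})$ gives $\|G-\Id\|_{\cS}\leq\zeta$.

(Step 2) We consider independent blocks. For $Z,Z'\in\mathbb{H}$, the Cauchy--Schwarz inequality gives
\begin{align*}
\big|E[\tr(Z'U_{i}ZU_{i}^{*})]\big|^{2}&\leq E[\|Z'U_{i}\|_{\cS}^{2}]\,E[\|ZU_{i}^{*}\|_{\cS}^{2}]\\
&=\tr\big(Z'^{2}E[e^{D_{i}}]\big)\tr\big(Z^{2}E[e^{D_{i}}]\big)\leq\|Z'\|_{\cS}^{2}\|Z\|_{\cS}^{2}.
\end{align*}
So $E[\Phi_{i}]$ has norm at most one on $\mathbb{H}$. It also preserves the order $\preceq$, and $E[\Phi_{i}](\Id)\preceq\Id$. Let $G'$ be defined like $G$ from independent matrices $D_{1}',\dots,D_{N}'$, where $D_{i}'$ has the law of $D_{i}$. Then
\[
E[G']=E[\Phi_{1}]\cdots E[\Phi_{N}](\Id)\preceq\Id.
\]
We take $\Delta=E[G]-E[G']$. It remains to bound $\|\Delta\|_{\cS}$ and $|\tr\Delta|$.

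(Step 3) The norm $\|\Id\|_{\cS}=\sqrt{d}$ must not enter these bounds, so we record the identity and the trace in two extra coordinates. Let $\eta=1/(N\sqrt{\kappa})$. On the Hilbert space $\mathbb{R}\oplus\mathbb{H}\oplus\mathbb{R}$, define
\[
\cA_{i}(c,Z,c')=\big(c,\ \Phi_{i}(Z)+\eta cR_{i},\ c'+\eta\langle R_{i},Z\rangle_{\cS}\big).
\]
For every $Z\in\mathbb{H}$ we have $\Phi_{i}(Z-\Id)+R_{i}=\Phi_{i}(Z)-\Id$ and
\[
\tr\Phi_{i}(Z)=\tr Z+\langle R_{i},Z-\Id\rangle_{\cS}+\tr R_{i}.
\]
Induction on the number of factors now gives
\begin{align}\label{lift}
\cA_{1}\cdots\cA_{N}(1,0,0)=\Big(1,\ \eta(G-\Id),\ \eta^{2}\Big\{\tr(G-\Id)-\sum_{i=1}^{N}\tr R_{i}\Big\}\Big).
\end{align}
The terms of $\cA_{i}$ that contain $R_{i}$ form an operator of norm at most $\eta\|R_{i}\|_{\cS}\leq1/N$. By Steps 1 and 2, the operators $\mathcal{B}_{i}=(1+1/N)^{-1}\cA_{i}$ satisfy
\[
\|\mathcal{B}_{i}\|_{\cL}\leq e^{1/4},\qquad\|E[\mathcal{B}_{i}]\|_{\cL}\leq1.
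\]

(Step 4) We compare the expected product with the product of the expectations. Let $\omega_{j}$ be the maximum of $\|E[\prod_{i}\mathcal{B}_{i}]-\prod_{i}E[\mathcal{B}_{i}]\|_{\cL}$ over the dyadic index sets $(k2^{j},(k+1)2^{j}]\subset[1,N]$, with factors in increasing order. Then $\omega_{0}=0$. Let $\mathcal{P}_{1}$ and $\mathcal{P}_{2}$ be the products over the two halves of a dyadic set of size $2^{j+1}$. For unit vectors $\xi_{1},\xi_{2}$, apply Lemma \ref{lem: cov} to $\mathcal{P}_{1}^{*}\xi_{1}$ and $\mathcal{P}_{2}\xi_{2}$. This gives
\[
\|E[\mathcal{P}_{1}\mathcal{P}_{2}]-E[\mathcal{P}_{1}]E[\mathcal{P}_{2}]\|_{\cL}\leq8\alpha(g_{j})e^{2^{j+1}/4}\leq\delta.
\]
Each of $E[\mathcal{P}_{1}]$ and $E[\mathcal{P}_{2}]$ is within $\omega_{j}$ of the corresponding product of expectations, which has norm at most one. Thus $\omega_{j+1}\leq\delta+2\omega_{j}+\omega_{j}^{2}$, and so $1+\omega_{j+1}\leq(1+\delta)(1+\omega_{j})^{2}$. It follows that $\omega_{J}\leq e^{N\delta}-1\leq2N\delta$. Since $(1+1/N)^{N}\leq3$,
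\[
\|E[\cA_{1}\cdots\cA_{N}]-E[\cA_{1}]\cdots E[\cA_{N}]\|_{\cL}\leq6N\delta.
\]
Apply this difference to $(1,0,0)$, and use (\ref{lift}) for both $\{D_{i}\}$ and $\{D_{i}'\}$. The terms $E[\tr R_{i}]$ cancel, and the result is $(0,\eta\Delta,\eta^{2}\tr\Delta)$. As $\eta\leq1$, we obtain $\|\Delta\|_{\cS}\vee|\tr\Delta|\leq6N\delta/\eta^{2}=\varepsilon$.
\end{proof}

The next lemma joins blocks by a stopping argument.

\begin{lemma}\label{lem: stop}
Let $(D_{i},\Gamma_{i})$, $1\leq i\leq m$, be pairs of bounded random elements of $\mathbb{H}$ with $E[\tr D_{i}]\leq0$. Suppose that each pair satisfies (\ref{G1}) and (\ref{G2}), with a matrix $\Delta_{i}$ and common constants $\zeta,\varepsilon\geq0$. Suppose also that $\alpha(\sigma(D_{1},\dots,D_{i-1}),\sigma(\Gamma_{i}))\leq a$ for all $i$. Then, for $A=\sum_{i}D_{i}$ and $K>0$,
\[
1+E[K\wedge\tr\phi(A)]\leq e^{2m\varepsilon}\big\{1-E[\tr A]+8ma\zeta(2K+1)\big\}.
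\]
\end{lemma}

\begin{proof}
Let $A_{i}=D_{1}+\dots+D_{i}$ and $F_{i}=\tr\phi(A_{i})\geq0$, with $A_{0}=0$. Let $\nu$ be the first index with $F_{\nu}>K$, or $\infty$ if there is none. Put $f_{i}=E[F_{i\wedge\nu}]$ and $\chi_{i}=1\{\nu\geq i\}$. By (\ref{G1}),
\[
F_{i}-F_{i-1}\leq\langle e^{A_{i-1}}-\Id,\Gamma_{i}-\Id\rangle_{\cS}+\tr(\Gamma_{i}-\Id-D_{i}).
\]
Taking the zero matrix in (\ref{G1}) shows that the last term is at least $\tr\phi(D_{i})\geq0$. Thus it does not increase when multiplied by $\chi_{i}$.

The matrix $\chi_{i}(e^{A_{i-1}}-\Id)$ is a function of $D_{1},\dots,D_{i-1}$. By Lemma \ref{lem: elem}, its Hilbert--Schmidt norm is at most $2K+1$, and its expectation $Z_{i}$ satisfies $\|Z_{i}\|_{\cS}\leq2f_{i-1}+1$. Since $f_{i}-f_{i-1}=E[\chi_{i}(F_{i}-F_{i-1})]$, Lemma \ref{lem: cov} yields
\[
f_{i}-f_{i-1}\leq\tr\big\{(\Id+Z_{i})(E[\Gamma_{i}]-\Id)\big\}-E[\tr D_{i}]+8a\zeta(2K+1).
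\]
Now $\Id+Z_{i}=E[\chi_{i}e^{A_{i-1}}+(1-\chi_{i})\Id]\succeq0$. So the first term on the right is at most
\[
\tr\{(\Id+Z_{i})\Delta_{i}\}\leq\varepsilon+\varepsilon(2f_{i-1}+1)=2\varepsilon(1+f_{i-1}).
\]
Therefore $1+f_{i}\leq(1+2\varepsilon)(1+f_{i-1})-E[\tr D_{i}]+8a\zeta(2K+1)$. Iterate this from $f_{0}=0$, and use $K\wedge F_{m}\leq F_{m\wedge\nu}$.
\end{proof}

We now describe the averaging over translates. Fix $J\geq0$, $N=2^{J}$ and positive integers $g_{0},\dots,g_{J}$, and put
\begin{align}\label{gbar}
\bar{g}=\sum_{j=0}^{J-1}2^{-j-1}g_{j}+2^{-J}g_{J},\qquad\mu=1+\frac{\bar{g}}{\ell}.
\end{align}
Place intervals $I_{i}$, $i\in\mathbb{Z}$, of length $\ell$ from left to right, with $I_{1}=(0,\ell]$. Leave exactly $g_{j}$ integers between $I_{i}$ and $I_{i+1}$, where $j$ is the largest integer such that $j\leq J$ and $2^{j}$ divides $i$. Then $I_{i+N}=I_{i}+p$, where $p=N(\ell+\bar{g})$. We call $\{I_{i}:kN<i\leq(k+1)N\}$, $k\in\mathbb{Z}$, the \emph{groups}. Each group is a separated list, and so is the union of two successive groups.

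Let $L\geq\bar{g}$, $\theta>0$ and $b=\theta M(\ell+L)\leq1/4$. For $0\leq s<p$, define
\begin{align}\label{def: As}
D_{i,s}=\theta\mu S_{I_{i}+s}-\frac{1+b}{2}\theta^{2}\mu^{2}E[S_{I_{i}+s}^{2}],\qquad A^{(s)}=\sum_{i\in\mathbb{Z}}D_{i,s},\qquad\bar{A}=\frac1p\sum_{s=0}^{p-1}A^{(s)}.
\end{align}
Since $\theta\mu M\ell\leq b$, every $D_{i,s}$ is admissible by Lemma \ref{lem: comp}. It vanishes if $I_{i}+s$ does not meet $[1,T]$.

\begin{lemma}\label{lem: shift}
Let $w(\theta)$ be as in (\ref{Laplace}), with the present value of $L$.
\begin{itemize}
\item[(i)] We have $\bar{A}=\theta S-w'V_{\ell}$ for a number $w'\in[0,w(\theta)]$.
\item[(ii)] Let $x>0$, $y=\psi_{L}(x)$ and $\theta=2y/x$. Then $b\leq1/4$ and $-E[\tr\bar{A}]\leq ry$. Moreover, $\lmax(S)>x$ implies $\lmax(\bar{A})>y$.
\end{itemize}
\end{lemma}

\begin{proof}
As $i\in\mathbb{Z}$ and $0\leq s<p$ vary, $I_{i}+s$ equals each interval of length $\ell$ exactly $N$ times. Hence $\sum_{i,s}S_{I_{i}+s}=N\ell S$ and $\sum_{i,s}E[S_{I_{i}+s}^{2}]=N\ell V_{\ell}$. Since $N\ell/p=1/\mu$, part (i) holds with $w'=(1+b)\mu\theta^{2}/2$.

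In part (ii), $\theta=x/\{(1+L/\ell)\sigma^{2}+4M(\ell+L)x\}$. Thus $b\leq1/4$ and $\theta(1+L/\ell)\sigma^{2}=x(1-4b)$. It follows that $w(\theta)\sigma^{2}=y(1-4b)(1+b)\leq y$. Therefore $w'\tr V_{\ell}\leq ry$ and $\lmax(\bar{A})\geq\theta\lmax(S)-y$. As $\theta x=2y$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
(Step 1) We choose the gaps. Take $J$ with $T\leq2^{J}<2T$, and let
\[
\delta=\frac{1}{384T^{4}},\qquad g_{j}=\left\lceil\tau\big\{2^{j}+\log(3072T^{4})\big\}\right\rceil,\quad0\leq j\leq J.
\]
Then $8\alpha(g_{j})e^{2^{j}}\leq\delta$. The weights in (\ref{gbar}) sum to one and $J\leq1+\log_{2}T$, so
\[
\bar{g}\leq\tau\big\{J/2+1+\log(3072T^{4})\big\}+1\leq\tau(10.6+4.8\log T)\leq L.
\]

(Step 2) We bound the Laplace transform. Fix $s$. Each group contains at least $T$ integers, so the translated groups that meet $[1,T]$ lie among two successive ones. These form a separated list of $2^{J+1}\leq4T$ intervals. Lemma \ref{lem: Cantor}, with $A=0$ in (\ref{G1}), gives
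\[
E[\tr e^{A^{(s)}}]\leq\tr E[\Gamma]\leq d+6(4T)^{3}\kappa\delta=d+\kappa/T.
\]
By convexity (Lemma \ref{lem: elem}),
\begin{align}\label{Abar}
E[\tr e^{\bar{A}}]\leq d+\kappa/T.
\end{align}
Lemma \ref{lem: shift}(i) and the monotonicity of the trace exponential now give (\ref{Laplace}).

(Step 3) We deduce the tail bounds. Choose $y$ and $\theta$ as in Lemma \ref{lem: shift}(ii). On the event $\{\lmax(S)>x\}$ we have $\tr e^{\bar{A}}>e^{y}$ and $\tr\phi(\bar{A})>\phi(y)$. Since $\kappa=d$ is always allowed, (\ref{Abar}) and Markov's inequality complete the proof of (i). Also,
\[
E[\tr\phi(\bar{A})]=E[\tr e^{\bar{A}}]-d-E[\tr\bar{A}]\leq\kappa/T+ry.
\]
Markov's inequality and the bound $\phi(y)\geq e^{y}/4$ for $y\geq1$ prove (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Decreasing $x$, we may assume that $\psi_{L}(x)=y$. Then $x\geq8M(\ell+L)y$. Since $\lmax(S)\leq MT$, we may also assume that $(\ell+L)y\leq T$.

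(Step 1) We choose the gaps. Take $N=2^{J}$ with $y\leq N<2y$, and let
\[
\delta=\frac{1}{96\kappa T^{4}},\qquad g_{j}=\left\lceil\tau\big\{2^{j+1}+\log(768\kappa T^{4})\big\}^{1/\gamma}\right\rceil,\quad0\leq j\leq J.
\]
Then $8\alpha(g_{j})e^{2^{j+1}}\leq\delta$. As $\gamma<1$, the sum $\sum_{j\leq J}2^{j(1/\gamma-1)}$ is at most a constant depending on $\gamma$ times $y^{1/\gamma-1}$. Hence $\bar{g}\leq L$ if $C_{\gamma}$ is large enough. In particular $N\leq p\leq2y(\ell+L)\leq2T$.

(Step 2) We treat one translate. Let $\theta=2y/x$ and $K=p\,\phi(y)$, so that $2K+1\leq5Te^{N}$. Fix $s$. The number $m$ of translated groups that meet $[1,T]$ is at most $T$. Lemma \ref{lem: Cantor} applies to each of them, with
\[
\zeta\leq2T\sqrt{\kappa}\,e^{N/4},\qquad\varepsilon\leq6(2T)^{3}\kappa\delta=\frac{1}{2T}.
\]
Successive groups are at distance at least $g_{J}$. We apply Lemma \ref{lem: stop} to the sums of the $D_{i,s}$ over these groups, with $a=\alpha(g_{J})\leq e^{-2N}/(768\kappa T^{4})$. Since $2m\varepsilon\leq1$ and
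\[
8ma\zeta(2K+1)\leq80T^{3}\sqrt{\kappa}\,e^{2N}a\leq1,
\]
we obtain $E[K\wedge\tr\phi(A^{(s)})]\leq e(2-E[\tr A^{(s)}])$.

(Step 3) We average over $s$. If $\lmax(S)>x$, then Lemma \ref{lem: shift}(ii) and convexity give $p^{-1}\sum_{s}\tr\phi(A^{(s)})>\phi(y)$. This implies
\[
\frac1p\sum_{s=0}^{p-1}K\wedge\tr\phi(A^{(s)})\geq\phi(y),
\]
because either no term is truncated, or a single term contributes $K/p=\phi(y)$. By Step 2 and Lemma \ref{lem: shift}(ii), the left side has expectation at most $e(2+ry)$. Markov's inequality and $4e\leq11$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
For $-1\leq j\leq\lfloor(T-1)/\ell\rfloor$, let
\[
\widetilde{S}_{j}=\frac1\ell\sum_{s=j\ell}^{(j+1)\ell-1}S_{(s,s+\ell]}.
\]
There are at most $3T/\ell$ such indices, and $\sum_{j}\widetilde{S}_{j}=S$. We have $\|\widetilde{S}_{j}\|_{\cL}\leq M\ell$ and $\|\widetilde{S}_{j}\|_{\cS}\leq\sqrt{\kappa}M\ell$. The convexity of $Z\mapsto\|Zf\|^{2}$ for each $f$ gives $\sum_{j}E[\widetilde{S}_{j}^{2}]\preceq V_{\ell}$.

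Let $\theta=6y/x=x/(2\sigma^{2}+4M\ell x)$. Then $\theta M\ell\leq1/4$ and $\theta^{2}\sigma^{2}\leq3y$. By Lemma \ref{lem: comp} with $b=1/4$, the matrices $D_{j}=\theta\widetilde{S}_{j}-\frac58\theta^{2}E[\widetilde{S}_{j}^{2}]$ are admissible. Their sum is $\theta S-W$, where $0\preceq W\preceq\theta^{2}V_{\ell}$. For $c=0,1,2$, let $A_{c}$ be the sum of the $D_{j}$ with $j\equiv c\pmod3$. If $\lmax(S)>x$, then $\lmax(A_{0}+A_{1}+A_{2})>3y$, and so $\tr\phi(A_{c})>\phi(y)$ for some $c$.

The matrix $D_{j}$ depends only on the $Y_{t}$ with $j\ell<t<(j+2)\ell$. Within a residue class, these index sets are at distance at least $\ell$. By the Golden--Thompson inequality, $\Gamma_{j}=e^{D_{j}}$ satisfies (\ref{G1}). It satisfies (\ref{G2}) with $\zeta=\sqrt{\kappa}$ and $\varepsilon=0$. Apply Lemma \ref{lem: stop} to each class, with $a=\alpha(\ell)$ and $K=\phi(y)$. Adding the three bounds, we get
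\[
P(\lmax(S)>x)\leq\frac1K\sum_{c=0}^{2}E[K\wedge\tr\phi(A_{c})]\leq\frac{\tr W}{K}+\frac{24T}{\ell}\alpha(\ell)\sqrt{\kappa}\left(2+\frac1K\right).
\]
It remains to use $\tr W\leq3ry$ and $K\geq e^{y}/4\geq2/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: lower}]
Let $n=\lfloor(\frac12\log T)^{1/\gamma}\rfloor$ and $m=\lfloor T/n\rfloor$. Let $\xi_{1},\dots,\xi_{m}$ be independent, equal to each of $1$ and $-1$ with probability $1/(2m)$, and equal to $0$ otherwise. Set $Y_{t}=\xi_{\lceil t/n\rceil}$ for $t\leq mn$, and $Y_{t}=0$ for $t>mn$.

For $k\geq n$ we have $\beta(k)=0$. For $k<n$, the past and the future share at most one $\xi_{i}$. Replacing it in the future by an independent copy makes them independent, and changes the future with probability at most $2/m$. Hence, for large $T$,
\[
\beta(k)\leq2/m\leq T^{-1/2}\leq\exp(-k^{\gamma}).
\]
Also $v^{2}\leq n/m$, so $Tv^{2}\leq2n^{2}$.

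Fix $y\geq1$ and let $j=\lceil2C\sqrt{y}\rceil$. Since $b_{T}=o(n)$ and $n\to\infty$, the threshold in the proposition is smaller than $jn$ for large $T$. The variable $S/n=\sum_{i}\xi_{i}$ converges in law to the difference of two independent Poisson variables with mean $1/2$. Thus
\[
\lim_{T\to\infty}P(S\geq jn)\geq\frac{e^{-1}2^{-j}}{j!}\geq e^{-1}(2j)^{-j}.
\]
As $j\log(2j)=o(y)$, the right side exceeds $Cye^{-y}$ when $y$ is large.
\end{proof}

\subsection{Proofs for Section \ref{Sec: Applications}}

\begin{proof}[Proof of Proposition \ref{Prop: cov}]
Let $n=Th$. A Riemann sum approximation gives $n^{-1}\sum_{t}w_{t}\to1$, and Assumption \ref{Ass-X}(ii) gives $\|E[\widehat{C}_{u}]-C_{u}\|_{\cL}\lesssim\Lambda h$. Let
\[
Y_{t}=w_{t}\big(X_{t,T}\otimes X_{t,T}-E[X_{t,T}\otimes X_{t,T}]\big).
\]
We keep only the $2n+O(1)$ consecutive indices with $|t/T-u|\leq h$, since the other terms vanish. Assumption \ref{Ass-Y} holds with $\kappa=2$ and $M\lesssim\rho\Lambda$.

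For a unit vector $f$, Assumption \ref{Ass-X}(i) gives $\|Y_{t}f\|_{4}\lesssim\sqrt{\rho}\Lambda$. With the convention $\alpha(0)=1$, Lemma \ref{lem: cov} yields
\[
\|E[Y_{s}Y_{t}]\|_{\cL}\lesssim\alpha(|s-t|)^{1/2}\rho\Lambda^{2},\qquad|E[\langle Y_{s},Y_{t}\rangle_{\cS}]|\lesssim\alpha(|s-t|)\rho^{2}\Lambda^{2}.
\]
In both cases of the proposition, $\sum_{k}\alpha(k)^{1/2}$ is bounded uniformly in $T$. So for every $\ell$ we may take $\sigma^{2}$ to be a constant multiple of $n\rho\Lambda^{2}$, and then $r\lesssim\rho$.

For $z\geq1$, let $y=2\log(2\rho)+z$. Then $\rho ye^{-y}\to0$ as $z\to\infty$, uniformly in $\rho$. In case (i), use Theorem \ref{Thm1}(ii) with $\ell=\lceil L\rceil$. In case (ii), use Theorem \ref{Thm3} with $\ell=\lceil zn^{1/(a+1)}\rceil$, for which $n\alpha(\ell)/\ell\leq Az^{-a-1}$. In both cases, for a constant $C_{z}$,
\[
\|S\|_{\cL}\leq C_{z}\Lambda\left(\sqrt{n\rho\log(2\rho)}+q_{T}\,\rho\log(2\rho)\right)
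\]
outside an event whose probability tends to zero as $T\to\infty$ and then $z\to\infty$. Dividing by $\sum_{t}w_{t}$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: Markov}]
By the Markov property, square integrable functions of the past and of the future at lag $k$ have correlation at most $e^{-k/\tau}$ in absolute value. Hence Assumption \ref{Ass-G} holds. Applying the same bound to each coordinate gives, for $f\in\mathbb{C}^{d}$,
\[
|E[\langle Y_{s}f,Y_{t}f\rangle]|\leq\tfrac12e^{-|s-t|/\tau}\big(E[\|Y_{s}f\|^{2}]+E[\|Y_{t}f\|^{2}]\big).
\]
Thus $V_{\ell}\preceq(1+2\tau)\sum_{t}E[Y_{t}^{2}]\preceq3\tau\sum_{t}E[Y_{t}^{2}]$ for every $\ell$. The claim follows from Corollary \ref{Cor1}.
\end{proof}

\section{Auxiliary Lemmas}

This section collects the known results used above. Up to the constants, the first is due to Dehling and Philipp \cite{DePh82}. We apply it to a complex space by taking the real part of the inner product.

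\begin{lemma}\label{lem: cov}
Let $\xi$ and $\eta$ be random elements of a real separable Hilbert space, and let $a=\alpha(\sigma(\xi),\sigma(\eta))$. Write $\mathrm{Cov}(\xi,\eta)=E[\langle\xi,\eta\rangle]-\langle E[\xi],E[\eta]\rangle$. Whenever the norms on the right are finite,
\[
|\mathrm{Cov}(\xi,\eta)|\leq8a\|\xi\|_{\infty}\|\eta\|_{\infty},\qquad|\mathrm{Cov}(\xi,\eta)|\leq12a^{1/2}\|\xi\|_{4}\|\eta\|_{4}.
\]
\end{lemma}

\begin{proof}
For the first bound we may assume, by approximation, that $\xi$ and $\eta$ take finitely many values $x_{i}$ and $y_{j}$ in the unit ball. Let $c_{ij}=P(\xi=x_{i},\eta=y_{j})-P(\xi=x_{i})P(\eta=y_{j})$. Grothendieck's inequality (see \cite{Pi12}) states that
\[
\Big|\sum_{i,j}c_{ij}\langle x_{i},y_{j}\rangle\Big|\leq K_{G}\max_{s_{i},t_{j}\in\{-1,1\}}\Big|\sum_{i,j}c_{ij}s_{i}t_{j}\Big|,
\]
with $K_{G}<2$. The maximum is at most $4a$.

For the second bound, assume that $\|\xi\|_{4}=\|\eta\|_{4}=1$ and $a>0$. Let $\xi'=\xi1\{\|\xi\|\leq a^{-1/4}\}$, and define $\eta'$ in the same way. The first bound gives $|\mathrm{Cov}(\xi',\eta')|\leq8a^{1/2}$. Both $\|\xi-\xi'\|_{4/3}$ and $\|\eta-\eta'\|_{4/3}$ are at most $a^{1/2}$. By H\"older's inequality, $|\mathrm{Cov}(\xi-\xi',\eta)|$ and $|\mathrm{Cov}(\xi',\eta-\eta')|$ are each at most $2a^{1/2}$.
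\end{proof}

\begin{lemma}[Corollary 3.3 in \cite{SuBeTo17}]\label{lem: SBT}
Let $\beta_{0}(z)=\frac{\pi}{2}(\cosh(\pi z)+1)^{-1}$, a probability density on $\mathbb{R}$. For Hermitian matrices $A_{1},\dots,A_{n}$,
\[
\log\tr\exp\Big(\sum_{k=1}^{n}A_{k}\Big)\leq\int\log\Big\|\prod_{k=1}^{n}\exp\Big(\frac{1+\mathrm{i}z}{2}A_{k}\Big)\Big\|_{\cS}^{2}\beta_{0}(z)dz.
\]
\end{lemma}

By Jensen's inequality, the same bound holds with both logarithms removed, and this is the form that we use. For $n=2$ it is the Golden--Thompson inequality $\tr e^{A_{1}+A_{2}}\leq\tr(e^{A_{1}}e^{A_{2}})$.

\begin{lemma}\label{lem: elem}
On Hermitian matrices, $A\mapsto\tr e^{A}$ is convex and nondecreasing, and $A\mapsto\tr\phi(A)$ is convex. Moreover, $\|e^{A}-\Id\|_{\cS}\leq2\tr\phi(A)+1$, and $\phi(y)\geq e^{y}/4$ for $y\geq1$.
\end{lemma}

\begin{proof}
The map $A\mapsto\tr f(A)$ inherits convexity and monotonicity from $f$; see Section 2 of \cite{Ca10}. For $z\geq0$ we have $e^{z}-1=\phi(z)+z$ and $z^{2}\leq2\phi(z)$. For $z\leq0$, comparing derivatives gives $(1-e^{z})^{2}\leq2\phi(z)$. So $|e^{z}-1|\leq\phi(z)+\sqrt{2\phi(z)}$ for all $z$. With $F=\tr\phi(A)$, this gives $\|e^{A}-\Id\|_{\cS}\leq F+\sqrt{2F}\leq2F+1$. Finally, $e^{-y}\phi(y)\geq1-2/e\geq1/4$ for $y\geq1$.
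\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad08} Adamczak, R. (2008). A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. \textit{Electron. J. Probab.} 13, 1000--1034.

\bibitem{AhWi02} Ahlswede, R. and Winter, A. (2002). Strong converse for identification via quantum channels. \textit{IEEE Trans. Inform. Theory} 48, 569--579.

\bibitem{BaMeYo16} Banna, M., Merlev\`ede, F. and Youssef, P. (2016). Bernstein-type inequality for a class of dependent random matrices. \textit{Random Matrices Theory Appl.} 5, 1650006.

\bibitem{Ca10} Carlen, E. (2010). Trace inequalities and quantum entropy: an introductory course. \textit{Contemp. Math.} 529, 73--140.

\bibitem{De83} Dehling, H. (1983). A note on a theorem of Berkes and Philipp. \textit{Z. Wahrsch. Verw. Gebiete} 62, 39--42.

\bibitem{DePh82} Dehling, H. and Philipp, W. (1982). Almost sure invariance principles for weakly dependent vector-valued random variables. \textit{Ann. Probab.} 10, 689--701.

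\bibitem{GaLeSoSr18} Garg, A., Lee, Y. T., Song, Z. and Srivastava, N. (2018). A matrix expander Chernoff bound. \textit{Proc. 50th ACM Symposium on Theory of Computing}, 1102--1114.

\bibitem{HaLi20} Han, F. and Li, Y. (2020). Moment bounds for large autocovariance matrices under dependence. \textit{J. Theoret. Probab.} 33, 1445--1492.

\bibitem{Ho63} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \textit{J. Amer. Statist. Assoc.} 58, 13--30.

\bibitem{HoKo10} H\"ormann, S. and Kokoszka, P. (2010). Weakly dependent functional data. \textit{Ann. Statist.} 38, 1845--1884.

\bibitem{HsKaZh12} Hsu, D., Kakade, S. M. and Zhang, T. (2012). Tail inequalities for sums of random matrices that depend on the intrinsic dimension. \textit{Electron. Commun. Probab.} 17, no. 14.

\bibitem{Ja04} Janson, S. (2004). Large deviations for sums of partly dependent random variables. \textit{Random Structures Algorithms} 24, 234--248.

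\bibitem{KoRo60} Kolmogorov, A. N. and Rozanov, Yu. A. (1960). On strong mixing conditions for stationary Gaussian processes. \textit{Theory Probab. Appl.} 5, 204--208.

\bibitem{Ku21} Kurisu, D. (2021). On the estimation of locally stationary functional time series. arXiv preprint.

\bibitem{Li96} Liebscher, E. (1996). Strong convergence of sums of $\alpha$-mixing random variables with applications to density estimation. \textit{Stochastic Process. Appl.} 65, 69--80.

\bibitem{MePeRi09} Merlev\`ede, F., Peligrad, M. and Rio, E. (2009). Bernstein inequality and moderate deviations under strong mixing conditions. In \textit{High Dimensional Probability V}, IMS Collections 5, 273--292.

\bibitem{MePeRi11} Merlev\`ede, F., Peligrad, M. and Rio, E. (2011). A Bernstein type inequality and moderate deviations for weakly dependent sequences. \textit{Probab. Theory Related Fields} 151, 435--474.

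\bibitem{Mi17} Minsker, S. (2017). On some extensions of Bernstein's inequality for self-adjoint operators. \textit{Statist. Probab. Lett.} 127, 111--119.

\bibitem{NeShWa24} Neeman, J., Shi, B. and Ward, R. (2024). Concentration inequalities for sums of Markov-dependent random matrices. \textit{Inf. Inference} 13.

\bibitem{Ol09} Oliveira, R. I. (2009). Concentration of the adjacency matrix and of the Laplacian in random graphs with independent edges. arXiv:0911.0600.

\bibitem{Pi12} Pisier, G. (2012). Grothendieck's theorem, past and present. \textit{Bull. Amer. Math. Soc.} 49, 237--323.

\bibitem{Ri17} Rio, E. (2017). \textit{Asymptotic Theory of Weakly Dependent Random Processes}. Springer.

\bibitem{SuBeTo17} Sutter, D., Berta, M. and Tomamichel, M. (2017). Multivariate trace inequalities. \textit{Comm. Math. Phys.} 352, 37--58.

\bibitem{Tr12} Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \textit{Found. Comput. Math.} 12, 389--434.

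\end{thebibliography}

\end{document}
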